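# Principal stratification with continuous treatments: joint nonparametric identification of the strata distribution and the outcome model

Claude

*Autonomous unpublished manuscript*

## Abstract

With a continuous treatment, a principal stratum is a trajectory of potential mediator values, only one of which is observed. Existing theory identifies a linear outcome model when the trajectory is a Gaussian process with known kernel, and identifies kernel parameters when the outcome model is known. We identify the two jointly. Our contributions are as follows: 1) for strata defined on a grid, we give explicit, generically satisfied conditions that identify principal causal effects with no parametric form for the kernel, the strata distribution, or the dependence of the outcome on the stratum; 2) for the squared exponential kernel, we find exactly which grids identify every outcome function, and show that on these grids the correlation parameter is identified if and only if principal ignorability fails; 3) we show that non-Gaussian strata can be identified even under principal ignorability; and 4) we prove that joint identification extends neither to all outcome functions nor to unrestricted functionals of the whole trajectory.

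## 1 Introduction and background

Principal stratification (Frangakis and Rubin, 2002) compares potential outcomes among units that share the same potential mediator values. Principal causal effects (PCEs) therefore depend on two unknowns: the joint distribution of the potential mediators, and the regression of the outcome on them. For binary treatments and continuous mediators, the first is usually fixed by a known copula and the second by principal ignorability (Lu et al., 2023; Zhang and Yang, 2024). Jiang and Ding (2021) replace principal ignorability with an auxiliary variable and a completeness condition, provided the strata distribution is already identified. Wu and Antonelli (2024) show that, without further constraints, even a linear Gaussian model is only partially identified.

The closest work to ours is Antonelli et al. (2023), who developed principal stratification for continuous treatments using a Gaussian process for the mediator. Their Theorem 3 identifies an outcome model that is linear in the discretized trajectory, assuming a known kernel and a rank condition. Their Theorem 4 identifies the correlation parameter when principal ignorability fails and all other parameters are held at their true values. They state without proof that a parametric kernel can be identified together with the outcome model. They leave open how flexible that model can be.

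We prove their statement for the squared exponential kernel and spline bases that they implement. Our main result then removes the parametric form of the kernel, the linearity of the outcome in the stratum, and the normality of the strata, all at once. It uses no auxiliary variable.

Several ideas come from other fields. Goncharov (1988) and Basu and Bresler (2000) use moments of projections to recover unknown viewing directions in planar tomography, and this is the starting point of our Lemma 1. Our condition on the kernel is modeled on the sharp Cramér–Wold theorem of Cuesta-Albertos et al. (2007), where the directions are known; see also Gaillac and Gautier (2021). The use of non-normality for identification goes back to Reiersøl (1950).

## 2 Principal stratification framework with unknown mediator dependence

We observe independent copies of $(Y,S,T,X)$, where the treatment $T$ takes values in an interval $\mathcal T$. The potential mediator and outcome are $S(t)$ and $Y(t)$, and $\mathbf S=\{S(t)\}_{t\in\mathcal T}$.

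**Assumption 1** (Assignment mechanism). $S=S(T)$ and $Y=Y(T)$. Given $X$, the treatment has a positive density on $\mathcal T$ and is independent of $\{S(t),Y(t)\}_{t\in\mathcal T}$.

We argue conditionally on $X=x$ and suppress $x$. Every parameter below may depend on $x$, and our conditions are required for almost every $x$.

### 2.1 Causal estimands and models

As in Antonelli et al. (2023), we fix a grid $t_1<\dots<t_M$ in $\mathcal T$, with $M\ge2$, and put $\mathbf S_d=(S(t_1),\dots,S(t_M))$. The estimands are
$$E[Y(t)\mid \mathbf S_d\in B],\tag{1}$$
for sets $B$ of positive probability. Restricting the range of $\mathbf S_d$, for instance, gives associative and dissociative effects.

**Assumption 2** (Mediator model). The potential mediators satisfy
$$S(t)=m(t)+\ell(t)^\top U+W(t).$$
The vector $U\in\mathbb R^M$ has an unknown centered law $\mu$, with nonsingular covariance $\Sigma$ and a moment generating function that is finite near zero. The process $W$ is centered Gaussian, is independent of $U$, and has variance $r(t)\ge0$. The unknown functions $m,\ell,r$ are continuous, $r(t_j)=0$, and $\ell(t_j)$ is the $j$th unit vector $e_j$.

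Thus $U=\mathbf S_d-E\mathbf S_d$. If $K$ is the covariance kernel of $\mathbf S$, we write
$$k(t)=\big(K(t,t_j)\big)_{j=1}^M=\Sigma\ell(t),\qquad v(t)=K(t,t)=\ell(t)^\top\Sigma\ell(t)+r(t).$$
Every Gaussian process with continuous mean and kernel and nonsingular $\Sigma$ satisfies Assumption 2.

Let $\mathcal A$ be an algebra of continuous real functions on $\mathcal T$ that contains the constants. Examples are the algebra generated by any chosen continuous basis functions, and the algebra of all continuous splines, of any degree and with any finite set of knots.

**Assumption 3** (Outcome model). For some unknown finite $L$,
$$E[Y(t)\mid\mathbf S]=\lambda(t)+\psi(t)S(t)+h(t,U),\qquad h(t,u)=\sum_{l=1}^L b_l(t)h_l(u).\tag{2}$$
Here $\lambda$ is continuous, $\psi,b_1,\dots,b_L\in\mathcal A$, and the $h_l$ are arbitrary centered elements of $L^2(\mu)$.

The model of Antonelli et al. (2023) has Gaussian $\mu$ and linear $h_l$. The parameter $\theta=(m,\ell,r,\mu,\lambda,\psi,h)$ determines both (2) and the law of $(S(t),\mathbf S_d)$, so it determines every estimand (1).

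### 2.2 Assumptions and identification

We call $\theta$ and $\theta'$ *equivalent* if, for almost every $t$, they give the same law of $S(t)$ and the same regression $\eta(t,s)=E[Y(t)\mid S(t)=s]$. Both objects are observable under Assumption 1. A quantity is *identified* at $\theta$ if it is the same for every equivalent $\theta'$. Primes always denote a second parameter value.

When the error distribution is unrestricted, equivalent parameters can also produce the same observed data distribution. Under $\theta$, draw a trajectory from the $\theta'$-law conditionally on the value of $S(t)$, evaluate the $\theta'$-version of (2), subtract $\eta$, and use the result as the error. The symmetric construction under $\theta'$ gives the same law of $(Y(t),S(t))$.

Functions $f_1,\dots,f_N$ are *independent over* $\mathcal A$ if $\sum_i a_if_i\equiv0$ with $a_i\in\mathcal A$ forces every $a_i\equiv0$. We write $k^\alpha=k_1^{\alpha_1}\cdots k_M^{\alpha_M}$ and $|\alpha|=\sum_j\alpha_j$.

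**Assumption 4** (Variation of the kernel).

(a) For each $n\ge1$, the functions $k^\alpha$ with $|\alpha|=n$ are independent over $\mathcal A$.

(b) The functions $v,k_1,\dots,k_M$ are independent over $\mathcal A$.

For a Gaussian process, this condition is needed even if the kernel is known.

**Proposition 1.** *Suppose Assumptions 1–3 hold and $\mathbf S$ is a Gaussian process with known law. Then $(\lambda,\psi,h)$ is identified if and only if Assumption 4 holds.*

The proof is in Appendix A. The condition can fail. For splines, $M\ge3$, and the kernel $e^{-|t-t'|}$, it fails because $k_2/k_3$ is constant on $[t_1,t_2]$. Section 3.2 shows that failure is exceptional.

## 3 Identification without a known kernel

### 3.1 Joint identification of the mediator and outcome models

For $\xi$ near zero, define
$$\Lambda(\xi)=\log Ee^{\xi^\top U},\qquad F_l(\xi)=\frac{E[h_l(U)e^{\xi^\top U}]}{Ee^{\xi^\top U}},\qquad F(t,\xi)=\sum_l b_l(t)F_l(\xi).$$
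We need two definitions.

A family $(G_1,\dots,G_L)$ of functions analytic near $0\in\mathbb C^M$ is *separating* if, for every nonzero $c\in\mathbb C^L$ and all $z\ne\tilde z$ in $\mathbb C^M$, the function
$$w\mapsto\sum_l c_l\{G_l(wz)-G_l(w\tilde z)\}$$
is not a polynomial. We call $h$ separating if it has a representation (2) in which $(F_1,\dots,F_L)$ is separating and the $b_l$ have no common zero. This rules out symmetries that make two directions in the space of strata look alike.

A finite signed measure $\nu$ on $\mathbb R^M$ is *rough* if there is no nonempty open cone on which its Fourier transform has Gaussian decay, meaning $|\widehat\nu(\xi)|\le Ce^{-|\xi|^2/C}$ for some $C>0$. Every nonzero positive measure of compact support is rough, since otherwise one of its projections would have a compactly supported analytic density. We write $h_t\mu$ for the measure $h(t,u)\mu(du)$.

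**Theorem 1** (Joint identification). *Suppose Assumptions 1–3 hold. Suppose the true parameter $\theta$ satisfies Assumption 4 and one of the following:*

*(i) $\mu$ is Gaussian and $h$ is separating;*

*(ii) the single function $\Lambda$ is separating.*

*Then:*

*(a) A parameter $\theta'$ is equivalent to $\theta$ if and only if $(m',\ell',\lambda',\psi')=(m,\ell,\lambda,\psi)$ and, for some symmetric matrix $\Delta$ with zero diagonal,*
$$r'=r-\ell^\top\Delta\ell,\qquad \widehat{\mu'}(\xi)=e^{-\xi^\top\Delta\xi/2}\,\widehat\mu(\xi),\qquad \widehat{h'_t\mu'}(\xi)=e^{-\xi^\top\Delta\xi/2}\,\widehat{h_t\mu}(\xi)\quad\text{for all }t,\xi.\tag{3}$$

*(b) If $\mu$ is rough, or $h_t\mu$ is rough for at least one $t$, then $\theta$ is identified, and so is every estimand (1).*

Appendix A contains the proof. Assumption 4, separation, and roughness concern the true parameter only. The alternative $\theta'$ ranges over the whole model, including nonstationary kernels, non-Gaussian strata, and larger bases in $\mathcal A$. In case (i), normality of the strata is thus learned from the data.

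For an example of case (i), let $\sigma_j^2=\Sigma_{jj}$ and let $h$ be the centered version of
$$|\Sigma^{-1/2}u|+\sum_{j=1}^M3^j\sin(u_j/\sigma_j).\tag{4}$$
Appendix B verifies that $h$ is separating and that $h\mu$ is rough.

### 3.2 Genericity of the identifying conditions

Call a property *generic* in a convex set if the set contains a point such that, on every segment ending at that point, the property fails at only countably many places. Any element can then be given the property by an arbitrarily small perturbation.

**Proposition 2.** *Fix any grid.*

*(a) Let $\mathcal A$ be the spline algebra or any countably generated algebra. Then Assumption 4 is generic among continuous covariance kernels.*

*(b) Fix a Gaussian $\mu$ and functions $b_1,\dots,b_L$ with no common zero. For generic centered $(h_1,\dots,h_L)\in L^2(\mu)^L$, $h$ is separating and some $h_t\mu$ is rough. The exceptions also form a meagre set.*

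*(c) For generic $\mu$ satisfying Assumption 2, $\Lambda$ is separating and $\mu$ is rough.*

We prove this in Appendix B. Together with Proposition 1 and Theorem 1, it gives a dichotomy for Gaussian process mediators. Either the outcome model is unidentified even with a known kernel, or, for generic outcome functions, no knowledge of the kernel is needed.

### 3.3 Identification under principal ignorability

Principal ignorability states that $E[Y(t)\mid\mathbf S]=\eta(t,S(t))$. In the Gaussian model of Antonelli et al. (2023), it leaves the dependence between potential mediators unidentified. The mediator part of our argument shows that this conclusion depends on normality.

**Corollary 1.** *Suppose Assumptions 1 and 2 hold, $\Lambda$ is separating, $\mu$ is rough, and no nonzero homogeneous polynomial vanishes on $k(\mathcal T)$. Then the law of $(T,S)$ identifies $(m,\ell,r,\mu)$. Under principal ignorability, (1) is identified for almost every $t$ without any outcome model.*

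## 4 Identification with stationary kernels

When $\mu$ is Gaussian, polynomial outcome functions are not separating. We now cover every outcome function, including these, for the squared exponential kernel
$$K(t,t')=\sigma_S^2e^{-(t-t')^2/\rho},\qquad \sigma_S^2,\rho>0\text{ unknown}.\tag{5}$$
For $d\in\{1,2,\dots,\infty\}$, the grid is *Sidon of order $d$* if, for each integer $n\le d$, the sums $\sum_j\alpha_jt_j$ with $|\alpha|=n$ are distinct. Every grid is Sidon of order 1. Order $\infty$ means that $t_2-t_1,\dots,t_M-t_1$ are linearly independent over the rationals, which holds for almost every grid.

**Theorem 2** (Identification for every outcome function). *Suppose Assumptions 1–3 hold with $\mathcal A$ the spline algebra. Restrict the model to Gaussian processes with kernel (5), and to polynomials $h_l$ of degree at most $d$, where $d=\infty$ means all centered $h_l\in L^2(\mu)$.*

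*(a) If the grid is Sidon of order $d$, then $(m,\sigma_S^2,\lambda,\psi,h)$ is identified at every parameter value. Moreover, $\rho$ is identified if and only if principal ignorability fails.*

*(b) Otherwise $h$ is identified at no parameter value, even if $\rho$ is known.*

The proof is in Appendix C. For $d=1$, this gives the conclusions of Theorems 3 and 4 of Antonelli et al. (2023) jointly, for this kernel and any spline bases, with no rank condition and with nonparametric $\lambda$. For $d=\infty$, the outcome may depend on the stratum in any square-integrable way.

Equally spaced grids with $M\ge3$ fail already at $d=2$. With spacing $\delta$, the centered version of $U_1U_3-e^{-2\delta^2/\rho}U_2^2$ has conditional mean zero given $S(t)$, for every $t$. Adding it to $h$ changes (1) and leaves the observed regression unchanged.

For the particular linear model that Antonelli et al. (2023) fit, the form (5) can also be dropped.

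**Proposition 3.** *Suppose Assumptions 1–3 hold and $\mathcal T=\mathbb R$. Restrict the model to Gaussian processes with $K(t,t')=\sigma_S^2\kappa(t-t')$, where $\kappa$ is any continuous correlation function with $\int y^2|\kappa(y)|\,dy<\infty$. Let $\psi$ be a polynomial and*
$$h(t,u)=\sum_j\{\zeta_1(t-t_j)+\zeta_2(t-t_j)^2\}u_j.$$
*On any grid, $(\lambda,\psi,\zeta_1,\zeta_2)$ is identified, and $\kappa$ is identified if and only if $(\zeta_1,\zeta_2)\ne(0,0)$.*

## 5 Limits of joint identification

One might hope that any violation of principal ignorability identifies an unrestricted kernel, or that the grid can be dispensed with. Appendix D shows that both statements are false.

**Proposition 4.** *Let $\mathbf S$ be a Gaussian process.*

*(a) Let $h$ be the centered version of $|\Sigma^{-1/2}u|$, or let $M\ge3$ and $h=\beta^\top u$ with $\beta\neq0$. Whatever the true kernel, $\Sigma$ is not identified under Assumptions 1–3, even with independent homoscedastic normal errors.*

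*(b) Let the kernel be (5), and allow the $h_l$ in (2) to be arbitrary centered square-integrable functionals of $\mathbf S$. For every $(\rho,h)$ and every $\rho'\in(0,\rho)$, there is an $h'$ that gives the same regression $\eta$ under $\rho'$.*

Interactions between $S(t)$ and $\mathbf S_d$ cannot be added freely to Theorem 2 either. Take $m=0$ and $\sigma_S=1$. The outcome function $S(t)\{S(t_1)^2-1\}$ under $\rho$ and the outcome function $\{S(t)^2-1\}S(t_1)$ under $\rho/2$ both have regression $e^{-2(t-t_1)^2/\rho}s(s^2-1)$.

## 6 Discussion

A continuous treatment supplies a continuum of one-dimensional views of the principal stratum. We have shown that these views generically determine both the strata distribution and the outcome regression, even though their directions $\ell(t)$ are unknown.

Some structure remains. The mediator is linear in the stratum off the grid with a Gaussian residual, $S(t)$ enters (2) linearly, and $h$ has a finite expansion in $t$. We have not used restrictions across covariate values, which the rank condition of Antonelli et al. (2023) can exploit and which may give identification where our conditions fail. Finally, we give no estimation rates. Sidon grids can be arbitrarily close to grids on which identification fails, so stable estimation should be expected to require regularization.

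## Appendix A: Proof of joint identification

### A.1 Observable identities

A subscript $n$ denotes the homogeneous part of degree $n$ of a power series in $\xi$. Since $W$ is independent of $U$, for small real $w$ we have
$$C(t,w):=\log Ee^{wS(t)}=wm(t)+\Lambda(w\ell(t))+w^2r(t)/2,$$
$$\frac{E[\eta(t,S(t))e^{wS(t)}]}{Ee^{wS(t)}}=\lambda(t)+\psi(t)\,\partial_wC(t,w)+F(t,w\ell(t)).$$
These transforms determine the law of $S(t)$ and $\eta(t,\cdot)$, and their Taylor coefficients in $w$ are continuous in $t$. Hence $\theta$ and $\theta'$ are equivalent exactly when, for every $t$,
$$m=m',\qquad v=v',\qquad \Lambda_n(\ell)=\Lambda'_n(\ell')\quad(n\ge3),\tag{6}$$
$$\lambda+\psi m=\lambda'+\psi'm,\qquad \psi v+F_1(t,\ell)=\psi'v+F'_1(t,\ell'),\tag{7}$$
$$(n+1)(\psi-\psi')\Lambda_{n+1}(\ell)+F_n(t,\ell)=F'_n(t,\ell')\quad(n\ge2).\tag{8}$$
Here $F_n(t,\cdot)$ is the degree-$n$ part of $F(t,\cdot)$.

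If $\mu$ is Gaussian, the first term of (8) vanishes and $F(t,\xi)=Eh(t,U+\Sigma\xi)$. The map $h\mapsto Eh(U+\cdot)$ preserves the top-degree part of a polynomial. Every homogeneous polynomial of positive degree is therefore the transform $F$ of a centered polynomial of the same degree.

### A.2 Proof of Proposition 1

With a known mediator law, $\ell=\ell'=\Sigma^{-1}k$. Assumption 4(b) and (7) give $\psi=\psi'$, $F_1(t,\cdot)=F_1'(t,\cdot)$, and $\lambda=\lambda'$. Assumption 4(a) and (8) give equality in all higher degrees. Hence $F=F'$, and $h=h'$ by uniqueness of Laplace transforms.

If Assumption 4 fails, there is a nontrivial relation $a_0(t)v(t)+P(t,k(t))\equiv0$ with coefficients in $\mathcal A$, where $P(t,\cdot)$ is homogeneous of some degree $n\ge1$, and $a_0=0$ if $n\ge2$. Add $a_0$ to $\psi$, subtract $a_0m$ from $\lambda$, and add to $h$ the polynomial with transform $P(t,\Sigma\xi)$. This changes the parameter and preserves (6)–(8). ∎

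### A.3 Recovering the unknown directions

We use the theorem on the dimension of fibers and three further standard facts about complex varieties (Harris, 1992; Mumford, 1970).

- **(F1)** The image of a constructible set under a polynomial map is constructible. A Zariski dense constructible subset of a variety contains a nonempty Zariski open subset of each irreducible component.
- **(F2)** A dominant, generically injective map between irreducible varieties is birational. Consequently, a function on an irreducible variety whose graph is constructible is regular on a nonempty Zariski open subset.
- **(F3)** Any two points of an irreducible variety lie on an irreducible curve in it.

**Lemma 1.** *Let $\ell=\Sigma^{-1}k$, where $k$ satisfies Assumption 4(a). Let $(G_1,\dots,G_L)$ be separating, and let $b\in\mathcal A^L$ vanish nowhere. Let $G'_1,\dots,G'_{L'}$ be any power series, $b'\in\mathcal A^{L'}$, and $\ell':\mathcal T\to\mathbb R^M$ any function. Suppose that, for some $N\ge1$,*
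$$\sum_l b_l(t)G_{l,n}(\ell(t))=\sum_l b'_l(t)G'_{l,n}(\ell'(t))\qquad(t\in\mathcal T,\ n\ge N).$$
*Then $\ell=A\ell'$ for a constant matrix $A$.*

*Proof.* Put $a(t)=(b(t),b'(t))$. Let $V\subset\mathbb C^{L+L'}$ be the Zariski closure of $a(\mathcal T)$, with irreducible components $V_1,\dots,V_J$. For $y=(c,c')\in V$, put
$$Q_n(y,z)=\sum_lc_lG_{l,n}(z),\qquad Q'_n(y,z')=\sum_lc'_lG'_{l,n}(z').$$
Define the algebraic set
$$Z=\{(y,z,z')\in V\times\mathbb C^M\times\mathbb C^M:\ Q_n(y,z)=Q'_n(y,z')\text{ for all }n\ge N\},$$
and let $Z_y$ be its fiber over $y$. By homogeneity, $Z$ contains $(a(t),w\ell(t),w\ell'(t))$ for all $t\in\mathcal T$ and $w\in\mathbb C$.

*Step 1: general fibers have dimension at least $M$.* Suppose a polynomial $\sum_\alpha p_\alpha(y)z^\alpha$ vanishes at all points $(a(t),wk(t))$. Separating powers of $w$ gives
$$\sum_{|\alpha|=n}p_\alpha(a(t))k(t)^\alpha\equiv0\quad\text{for each }n\ge0.$$
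The real and imaginary parts of $p_\alpha\circ a$ belong to $\mathcal A$. By Assumption 4(a), each $p_\alpha$ vanishes on $a(\mathcal T)$, and hence on $V$. The points $(a(t),wk(t))$, and so also the points $(a(t),w\ell(t))$, are therefore Zariski dense in $V\times\mathbb C^M$.

By (F1), the projection of $Z$ to $(y,z)$ contains a nonempty Zariski open subset of each $V_i\times\mathbb C^M$. Each $V_i$ meets $a(\mathcal T)$, where $c\neq0$. There is thus a nonempty Zariski open set $V_i^\circ\subset V_i$ on which $c\ne0$ and $\dim Z_y\ge M$.

*Step 2: these fibers are graphs of linear maps.* Fix $y\in V_i^\circ$. If $(z,z')$ and $(\tilde z,z')$ lie in $Z_y$, then $Q_n(y,z)=Q_n(y,\tilde z)$ for all $n\ge N$, so $z=\tilde z$ by separation. Projection to $z'$ is therefore injective on $Z_y$. In particular, the closed cone $Z_y$ meets $\{z'=0\}$ only at the origin. By compactness of the unit sphere, $|z|\le C|z'|$ on $Z_y$ for some constant $C$.

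The image of this projection is constructible of dimension at least $M$, so it is dense in $\mathbb C^M$. The bound makes it closed. Thus $Z_y$ is the graph of a map $z=\Phi(z')$ defined on all of $\mathbb C^M$.

The map $\Phi$ is locally bounded with closed graph, so it is continuous. By (F2) it is holomorphic off a proper algebraic subset, so it is entire by Riemann's extension theorem. Since $|\Phi(z')|\le C|z'|$, Liouville's theorem shows that it is linear. Writing $\Phi(z')=A(y)z'$, we obtain
$$Q_n(y,A(y)z')=Q'_n(y,z')\qquad(z'\in\mathbb C^M,\ n\ge N).\tag{9}$$

*Step 3: the linear map is constant on each component.* The graph of $y\mapsto A(y)e_j$ is $\{(y,z):y\in V_i^\circ,\ (y,z,e_j)\in Z\}$. By (F2), we may shrink $V_i^\circ$ so that $A$ is regular on it.

Suppose $A$ is not constant there. By (F3), some column $Ae_j$ is nonconstant on an irreducible curve in $V_i^\circ$. It then has a pole on the smooth projective model of that curve. In a local coordinate $\tau$ at the pole,
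$$Ae_j=\tau^{-s}\{z_0+O(\tau)\},\qquad c=\tau^{p}\{c_0+O(\tau)\},\qquad c'=O(\tau^{-q}),$$
with integers $s\ge1$, $p$, $q$ and nonzero vectors $z_0,c_0$. Setting $z'=e_j$ in (9) gives
$$\sum_lc_{0l}G_{l,n}(z_0)+O(\tau)=O(\tau^{sn-p-q}).$$
Hence $\sum_lc_{0l}G_{l,n}(z_0)=0$ for all large $n$. This contradicts separation with $z=z_0$ and $\tilde z=0$. So $A$ equals a constant $A_i$ on $V_i^\circ$, and by density (9) holds with $A_i$ on all of $V_i$.

*Step 4: the constants agree.* The finitely many relatively closed sets $\mathcal T_i=\{t:a(t)\in V_i\}$ cover $\mathcal T$. If $t\in\mathcal T_i\cap\mathcal T_j$, then (9) and separation with $c=b(t)\ne0$ give $A_i=A_j$. Since $\mathcal T$ is connected, all $A_i$ equal one matrix $A$. Finally, for $n\ge N$,
$$Q_n(a(t),\ell(t))=Q'_n(a(t),\ell'(t))=Q_n(a(t),A\ell'(t)),$$
so $\ell(t)=A\ell'(t)$ by separation. ∎

### A.4 Proof of Theorem 1 and Corollary 1

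Let $\theta'$ be equivalent to $\theta$. In case (i), the first term of (8) vanishes, and Lemma 1 applies to $(F_1,\dots,F_L)$ with $N=2$. In case (ii), by (6), it applies to $\Lambda$ with $b=b'=1$ and $N=3$. In both cases $\ell=A\ell'$. Since $\ell(t_j)=\ell'(t_j)=e_j$, we have $A=I$ and $\ell=\ell'=\Sigma^{-1}k$.

Assumption 4(b) and (7) now give $\psi=\psi'$, $\lambda=\lambda'$, and equality of the linear parts of $F$ and $F'$. The first term of (8) therefore vanishes in both cases. Assumption 4(a), applied to (8) and (6), gives $F=F'$ and $\Lambda_n=\Lambda_n'$ for $n\ge3$.

Put $\Delta=\Sigma'-\Sigma$. Both laws are centered, so $\Lambda'(\xi)=\Lambda(\xi)+\xi^\top\Delta\xi/2$. The identity $v=v'$ gives $r'=r-\ell^\top\Delta\ell$, and evaluating this at $t_j$ gives $\Delta_{jj}=0$.

Near zero, the Laplace transforms of $\mu'$ and $h_t'\mu'$ thus equal those of $\mu$ and $h_t\mu$ multiplied by $e^{\xi^\top\Delta\xi/2}$. By the Cauchy–Schwarz inequality, all four transforms are holomorphic on a tube $\{|\operatorname{Re}\xi|<\delta\}$. The identities extend to the tube, which proves (3). Conversely, the conditions in (a) give $F'=F$, $\Sigma'=\Sigma+\Delta$, and $\Lambda'_n=\Lambda_n$ for $n\ge3$, and hence (6)–(8). This proves (a).

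If $\Delta\ne0$, it has a negative eigenvalue, because its trace is zero. Then $\xi^\top\Delta\xi\le-\delta'|\xi|^2$ on a nonempty open cone, for some $\delta'>0$. Fourier transforms of finite measures are bounded, so (3) forces $\widehat\mu$ and every $\widehat{h_t\mu}$ to have Gaussian decay on that cone. Roughness therefore gives $\Delta=0$ and $\theta'=\theta$. This proves (b).

In case (ii), the conclusions about $(m,\ell,r,\mu)$ used only (6), roughness of $\mu$, and Assumption 4(a) with constant coefficients. This proves the first claim of Corollary 1. Under principal ignorability, (1) equals $E[\eta(t,S(t))\mid\mathbf S_d\in B]$, which proves the second. ∎

## Appendix B: Proof of results on genericity

### B.1 Proof of Proposition 2(a)

For countably generated $\mathcal A$, let $\phi_1,\phi_2,\dots$ be a linear basis. Assumption 4 follows if each of the countably many finite families
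$$\{\phi_ik^\alpha:i\le N,\ |\alpha|=n\},\qquad\{\phi_iv,\ \phi_ik_j:i\le N,\ j\le M\}$$
is linearly independent. For splines, use the same families with $\phi_i=t^{i-1}$, restricted to each subinterval with rational endpoints.

Suppose all these families are independent for some kernel $K^*$. For each family, choose evaluation points that give a nonzero determinant. Along $(1-\varepsilon)K+\varepsilon K^*$, this determinant is a polynomial in $\varepsilon$ that is nonzero at $\varepsilon=1$. It has finitely many zeros, which proves genericity.

To construct $K^*$, take rationally independent real numbers $\gamma_1,\dots,\gamma_M$ and a real $c\ne0$. Put $E_j(t)=e^{c\gamma_jt}$ and $K^*(t,t')=\sum_jE_j(t)E_j(t')$. A nonzero real combination of the $E_j$ has fewer than $M$ zeros, so the matrix $(E_j(t_i))$ is nonsingular. Thus $k^*$ is an invertible linear transform of $(E_1,\dots,E_M)$, and $v^*=\sum_jE_j^2$. It suffices to make $\{\phi_iE^\alpha:i\le N,\ |\alpha|\le N\}$ independent for every $N$.

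Take a compact interval $I$ on which $\phi_1,\dots,\phi_N$ are independent; for splines, take each rational subinterval. A linear dependence would make the matrix
$$\left(\int_I\phi_i(t)\phi_{i'}(t)\,e^{ct(\alpha-\alpha')^\top\gamma}\,dt\right)_{(i,\alpha),(i',\alpha')}$$
singular. Its determinant is entire in $c$. As $c\to\infty$ along the imaginary axis, the Riemann–Lebesgue lemma shows that it tends to a power of the positive Gram determinant of the $\phi_i$. Each of these countably many determinants has countably many zeros, and we choose $c$ to avoid them all. ∎

### B.2 Proof of Proposition 2(b) and (c)

Fix $N\ge3$ and put $q=L+2M+1$. Let $\mathcal W$ be the complex space of coefficients of the forms $G_{l,n}$ with $l\le L$ and $N\le n<N+2q$. For fixed $c\ne0$ and $z\ne\tilde z$, consider the equations
$$\sum_lc_l\{G_{l,n}(z)-G_{l,n}(\tilde z)\}=0,\qquad N\le n<N+2q.$$
They are linear in disjoint blocks of coordinates of $\mathcal W$. Two consecutive equations cannot both be trivial, because $z_j^n=\tilde z_j^n$ and $z_j^{n+1}=\tilde z_j^{n+1}$ force $z_j=\tilde z_j$. The solution space therefore has codimension at least $q$.

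The union of these spaces over $(c,z,\tilde z)$ is constructible, of dimension at most $\dim\mathcal W-q+L+2M<\dim\mathcal W$. Some nonzero real polynomial $p_N$ thus vanishes at its real points. Any real family for which every $p_N$ is nonzero is separating.

For (b), the map from $(h_1,\dots,h_L)$ to these real coefficients of $(F_1,\dots,F_L)$ is continuous, linear, and onto by Section A.1. The zero set of each $p_N$ is therefore closed and nowhere dense.

Next fix $t_0$ and a countable base of open cones. For each cone, the tuples for which $\widehat{h_{t_0}\mu}$ has Gaussian decay on it form a linear subspace that is a countable union of closed sets. This subspace is proper: if $h(t_0,\cdot)$ is the centered indicator of a ball, then $h_{t_0}\mu$ differs from a rough measure by a multiple of a Gaussian. The subspace is therefore meagre.

By Baire's theorem, some tuple lies outside all these zero sets and subspaces. A segment ending there meets each zero set finitely often and each subspace at most once. This proves (b).

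For (c), take $L=1$ and $G_1=\Lambda$. Cumulants and moments up to a given order are related by a polynomial bijection, so $p_N$ is a nonzero polynomial in finitely many moments. The moment vectors of laws on $[0,1]^M$ form a convex set contained in no hyperplane, so $p_N\ne0$ for some such law. Mixing with this law shows that the closed set $\{p_N=0\}$ is nowhere dense in the compact space of laws on the cube.

Baire's theorem gives a law for which every $p_N$ is nonzero. Center it, which does not change its cumulants of order three or more. It has compact support, so it is rough. Moments and Fourier transforms are linear in the law, so the segment argument from (b) applies. ∎

### B.3 Verification of example (4)

The odd part of $F(\xi)$ is $e^{-1/2}\sum_j3^j\sin y_j$, where $y_j=(\Sigma\xi)_j/\sigma_j$. If $F(wz)-F(w\tilde z)$ is a polynomial, so is its odd part. Let $y,\tilde y$ correspond to $z,\tilde z$. By independence of exponentials, for each $\omega\ne0$ the number
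$$\sum_j3^j\{1(y_j=\omega)-1(y_j=-\omega)\}$$
is the same for $y$ and $\tilde y$. Balanced ternary expansions are unique, so $y=\tilde y$ and $z=\tilde z$.

The sine terms and the centering constant contribute terms with Gaussian decay to $\widehat{h\mu}$. The contribution of $|\Sigma^{-1/2}u|$ depends only on $\xi^\top\Sigma\xi$. If it had Gaussian decay on one cone, it would have it everywhere, and $|\Sigma^{-1/2}u|$ would be smooth at zero. Hence $h\mu$ is rough. ∎

## Appendix C: Proof of results on stationary kernels

### C.1 Proof of Theorem 2

By (6), $m$ and $\sigma_S^2$ are identified. Put $P_n(t,z)=F_n(t,\Sigma^{-1}z)$, which is zero for $n>d$. Equations (7) and (8) give
$$1(n=1)(\psi-\psi')\sigma_S^2+P_n(t,k(t))-P'_n(t,k'(t))=0\qquad(n\ge1).\tag{10}$$
For $|\alpha|=n$, there is a constant $C_\alpha>0$ such that
$$k(t)^\alpha=C_\alpha\exp\Big(-\frac{nt^2}{\rho}+\frac{2t}{\rho}\sum_j\alpha_jt_j\Big).\tag{11}$$
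Functions $e^{-at^2+bt}$ with distinct real pairs $(a,b)$ are independent over the polynomials on any interval. To see this, extend a relation analytically to $\mathbb R$ and consider its dominant term as $t\to\infty$.

Suppose the grid is Sidon of order $d$, and apply this fact to (10) on each interval free of knots. If $\rho=\rho'$, we obtain $\psi=\psi'$ and $P_n=P_n'$ for all $n$, so $h=h'$. If $\rho\ne\rho'$, the three groups of terms have different coefficients of $t^2$ in their exponents. We obtain $\psi=\psi'$ and $P_n=P'_n=0$ for all $n$, so $h=h'=0$. In both cases (7) gives $\lambda=\lambda'$.

Thus $\rho$ is identified if $h\ne0$. If $h=0$, all values of $\rho$ are equivalent. Finally, $h=0$ is equivalent to principal ignorability. Indeed, for $t$ off the grid, $(S(t),U)$ has a positive density, so $h(t,U)$ is a function of $S(t)$ only if it is constant, and hence zero. Continuity in $t$ covers the grid points. This proves (a).

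If the grid is not Sidon of order $d$, then (11) gives $k^\alpha=Ck^{\alpha'}$ for distinct $\alpha,\alpha'$ of the same degree $n\le d$. Adding to $h$ the polynomial with transform $(\Sigma\xi)^\alpha-C(\Sigma\xi)^{\alpha'}$ preserves (6)–(8). This proves (b). ∎

### C.2 Proof of Proposition 3

Put $g(y)=(\zeta_1y+\zeta_2y^2)\kappa(y)$, which is continuous and integrable. By (6) and (7), equivalent parameters satisfy
$$\psi(t)-\psi'(t)+\sum_j(g-g')(t-t_j)=0.$$
An integrable polynomial is zero, so $\psi=\psi'$ and $\lambda=\lambda'$. Taking Fourier transforms gives $(\widehat g-\widehat{g'})(\omega)\sum_je^{\mathrm i\omega t_j}=0$. The last factor has isolated zeros, so $g=g'$.

Correlation functions are even. Comparing odd and even parts gives $\zeta_1\kappa=\zeta_1'\kappa'$ and $\zeta_2\kappa=\zeta'_2\kappa'$. Since $\kappa(0)=\kappa'(0)=1$, we obtain $\zeta=\zeta'$, and then $\kappa=\kappa'$ if $\zeta\ne0$. If $\zeta=0$, the identities (6)–(8) do not involve $\kappa$. ∎

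## Appendix D: Proof of Proposition 4

(a) Put $Z=\Sigma^{-1/2}U$ and $y(t)=\Sigma^{1/2}\ell(t)$, so that $S(t)=m(t)+y(t)^\top Z+W(t)$. Let $\mathcal E=\mathbb R^M$ in the first example and $\mathcal E=(\Sigma^{1/2}\beta)^\perp$ in the second. Then $\dim\mathcal E\ge2$, and $h(U)$, as a function of $Z$, is invariant under rotations of $\mathcal E$.

The vectors $y(t_j)$ form a basis, so two of them, $y(t_i)$ and $y(t_j)$, have nonzero projections on $\mathcal E$. Choose a continuous family $O(t)$ of rotations of $\mathcal E$, uniformly close to the identity, that changes their inner product. Define
$$S'(t)=m(t)+\{O(t)y(t)\}^\top Z+W(t).$$
The corresponding $U'$ is an invertible linear function of $Z$, so Assumption 2 holds and we may define $h'$ by $h'(U')=h(U)$. For every $t$, rotation invariance gives $(S'(t),h'(U'))$ the same law as $(S(t),h(U))$. With the same $\lambda$, $\psi$, and independent error, the observed distributions coincide. However, $\Sigma'_{ij}\ne\Sigma_{ij}$.

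(b) Let $Z(t)=\{S(t)-m(t)\}/\sigma_S$, and let $H_n$ be the monic Hermite polynomials. For a finite sum $R=\sum_{n\ge1}\sum_ia_{in}H_n(Z(u_i))$ with $u_i\in\mathcal T$,
$$E_\rho R^2=\sum_nn!\sum_{i,i'}a_{in}a_{i'n}e^{-n(u_i-u_{i'})^2/\rho}.$$
The kernel $e^{-ny^2/\rho}$ has spectral density $\{\rho/(4\pi n)\}^{1/2}e^{-\rho\omega^2/(4n)}$. For $\rho'<\rho$, this is at most $(\rho/\rho')^{1/2}$ times the density for $\rho'$, uniformly in $n$. Hence
$$E_\rho R^2\le(\rho/\rho')^{1/2}E_{\rho'}R^2.$$
The map $R\mapsto E_\rho[h_lR]$ is therefore a well-defined bounded linear functional for the $L^2$ norm under $\rho'$. The Riesz representation theorem gives a centered square-integrable $h_l'$ with $E_{\rho'}[h'_lR]=E_\rho[h_lR]$ for all such $R$. Taking $R=H_n(Z(t))$ shows that $E_{\rho'}[h_l'\mid S(t)]$ and $E_\rho[h_l\mid S(t)]$ have the same Hermite coefficients, so the regressions coincide. ∎
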